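\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\Int{\operatorname{Int}}

\begin{document}

\title{A short proof of the generic dynamics theorem for flows\\
strongly monotone with respect to high-rank cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Feng, Wang and Wu proved that, for a $C^{1,\alpha}$ flow
on $\RR^n$ which together with its derivative is strongly monotone with respect to
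a cone of rank $k$, a generic bounded orbit is pseudo-ordered or converges to an
equilibrium. We give a short, self-contained proof. It compares the velocity of an
orbit with the distance to a single ordered neighbor, and it uses no invariant
splitting, Lyapunov exponent or ergodic theorem. The proof needs only $C^1$
smoothness, and shows that every bounded orbit starting outside the closure of the
set of pseudo-ordered points converges exponentially fast. For $k=2$, the generic
Poincar\'e-Bendixson Theorem follows for $C^1$ flows.

\section{Introduction}

This paper concerns the typical long-time behavior of a flow $\Phi_t$ on $\RR^n$
that preserves a \emph{cone $C$ of rank $k$}. Such a cone is a closed set,
invariant under all real scalars, whose largest linear subspaces have dimension
$k$. The notion goes back to Fusco and Oliva \cite{FO} and to Krasnosel'skij,
Lifshits and Sobolev \cite{KLS}. Cones of higher rank occur in cyclic feedback
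systems \cite{MPS}, in competitive systems, and in the systems with an indefinite
quadratic form studied by R.~A.~Smith \cite{RSmith}.

The union of a pointed convex cone and its negative has rank $1$, and leads to the
classical theory of monotone systems. There, generic orbits approach the set of
equilibria by a theorem of Hirsch \cite{Hirsch}, and for smooth systems they
converge (Pol\'a\v{c}ik \cite{Pol}, Smith and Thieme \cite{ST}). These results
rely on the transitivity of the order, which has no counterpart for $k\ge2$.

For general $k$, an orbit is called \emph{pseudo-ordered} if two of its points
differ by a nonzero vector of $C$. S\'anchez \cite{San} showed that such orbits
have the Poincar\'e-Bendixson property when $k=2$, and Feng, Wang and Wu
\cite{FWW17} extended this to continuous semiflows. In \cite{FWW} the same three
authors proved that a generic bounded orbit is pseudo-ordered or convergent.

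Their proof adapts an ergodic method of Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak
\cite{PT}. It splits the tangent bundle over an $\omega$-limit set by
Tere\v{s}\v{c}\'ak's exponential separation theorem \cite{Te}, invokes the
Multiplicative Ergodic Theorem, and treats three cases according to the signs of a
Lyapunov exponent at regular and irregular points. One of the cases needs a
nonuniform stability estimate, and hence a H\"older continuous derivative. The
later measure-theoretic version of Wang, Yao and Zhang \cite{WYZ} and the Banach
space version of Feng \cite{Feng} keep this scheme and the H\"older assumption. We
know of no earlier proof that avoids it. (For classical monotone maps, the
H\"older assumption is known to be unnecessary; see Wang and Yao \cite{WY}.)

We work under the following assumption, whose terms are defined in Section 2. It
is the assumption of \cite{FWW} with $C^{1,\alpha}$ weakened to $C^1$.

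\begin{itemize}
\item[{\bf (H)}] $\Phi_t$ is a $C^1$ flow on $\RR^n$, strongly monotone with
respect to a $k$-cone $C$, and $D_x\Phi_t(C\setminus\{0\})\subset\Int C$ for all
$x\in\RR^n$ and $t>0$.
\end{itemize}

\noindent Let $Q$ be the set of points whose orbits are pseudo-ordered.

\medskip
\noindent{\bf Theorem A. (Generic Dynamics Theorem)} {\it Assume {\rm (H)}, and
let $\mathcal D\subset\RR^n$ be an open set whose points have bounded forward
orbits. For every $x$ in an open and dense subset of $\mathcal D$, either $x\in Q$
or $\Phi_t(x)$ converges exponentially fast to an equilibrium.}

\medskip
This contains \cite[Theorems A and 5.1]{FWW}, and is proved as
Theorem~\ref{T:generic} below. Combining it, as in \cite{FWW}, with the known
result on pseudo-ordered orbits gives the next statement (Theorem~\ref{T:PB}).

\medskip
\noindent{\bf Theorem B. (Generic Poincar\'e-Bendixson Theorem)} {\it Suppose in
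addition that $k=2$. For every $x$ in an open and dense subset of $\mathcal D$,
the set $\omega(x)$ contains an equilibrium or is a periodic orbit.}

\medskip
Our proof of Theorem A follows two vectors along one orbit. Let
$x\notin\overline Q$ have a bounded nonconstant orbit, and let $y$ be a nearby
point strongly ordered with $x$. The difference $\Phi_t(y)-\Phi_t(x)$ lies in $C$.
It stays small forever, since otherwise the orbit of $y$ would be pseudo-ordered
(Lemma~\ref{L:stable}). It is therefore an approximate solution of the linearized
equation along the orbit of $x$. The velocity $\frac{d}{dt}\Phi_t(x)$ is an exact
solution of that equation, and it never enters $C$ (Lemma~\ref{L:velocity}). A
short induction shows that a solution outside $C$ is exponentially smaller than an
approximate solution inside $C$ (Lemma~\ref{L:compare}). So the velocity decays
exponentially, and the orbit has finite length.

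Several ingredients have precedents. The proof of Lemma~\ref{L:stable} is the
compactness argument that closes the proof of \cite[Theorem 4.5]{FWW} (see also
the Probe Lemma of \cite{WYZ}), applied here at exit times in place of
$\omega$-limit points. The velocity is used as a solution of the linearized
equation in \cite[Theorem 4.6]{FWW} and, for convex cone fields, by Forni and
Sepulchre \cite{FS}. That strict invariance of a cone forces exponential
domination is a classical principle, going back to Birkhoff \cite{Bir} for convex
cones. See \cite{KLS,Te,BG,LW} for higher rank, and \cite{Feng26} for persistence
under perturbation. Lemma~\ref{L:compare} is a two-vector form of this principle
that allows errors, and we prove it directly. What is new here is to apply it to
the velocity and a finite difference along the orbit of $x$ itself, so that the
dynamics on $\omega(x)$ never has to be examined.

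The proof of Theorem A ends with Theorem~\ref{T:generic} and quotes none of these
works. The remainder of the paper derives consequences.

\section{Notations and Elementary Facts}

Fix a norm $\norm{\cdot}$ on $\RR^n$. A \emph{$C^1$ flow} is a $C^1$ map
$(t,x)\mapsto\Phi_t(x)$ from $\RR\times\RR^n$ to $\RR^n$ with $\Phi_0={\rm Id}$
and $\Phi_{t+s}=\Phi_t\circ\Phi_s$. Each $\Phi_t$ is then a diffeomorphism, and
$D_x\Phi_t$ denotes its derivative at $x$. We write $O(x)=\{\Phi_t(x):t\ge0\}$ for
the orbit of $x$, and $\omega(x)$ for its $\omega$-limit set. The velocity field
$F(x)=\frac{d}{dt}\big|_{t=0}\Phi_t(x)$ is continuous, and differentiating the
group law gives
\begin{equation}\label{E:velocity}
\frac{d}{dt}\Phi_t(x)=F(\Phi_t(x))=D_x\Phi_t\,F(x).
\end{equation}
In particular, $x$ is an equilibrium exactly when $F(x)=0$.

\begin{definition}
A closed set $C\subset\RR^n$ is a \emph{$k$-cone} ($k\ge1$) if $\RR C\subset C$
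and the maximal dimension of a linear subspace contained in $C$ is $k$. The flow
is \emph{strongly monotone} with respect to $C$ if $\Phi_t(x)-\Phi_t(y)\in\Int C$
whenever $x-y\in C\setminus\{0\}$ and $t>0$.
\end{definition}

\begin{definition}
The orbit $O(x)$ is \emph{pseudo-ordered}, written $x\in Q$, if
$\Phi_s(x)-\Phi_t(x)\in C\setminus\{0\}$ for some $s,t\ge0$.
\end{definition}

We assume (H) in Sections 2--5. Put $C^\circ=(\Int C)\setminus\{0\}$. This set is
open and invariant under nonzero scalars. Since $\Phi_t$ and $D_x\Phi_t$ are
injective, (H) gives
\begin{equation}\label{E:strong}
\Phi_t(x+v)-\Phi_t(x)\in C^\circ\quad\text{and}\quad D_x\Phi_t\,v\in C^\circ
\qquad(v\in C\setminus\{0\},\ t>0).
\end{equation}
Thus $C^\circ\neq\emptyset$. Moreover, $x\in Q$ if and only if
$\Phi_s(x)-\Phi_t(x)\in C^\circ$ for some $s,t\ge0$, so $Q$ is open.

\begin{lemma}\label{L:velocity}
If $x\notin Q$ is not an equilibrium, then $F(\Phi_t(x))\notin C$ for all $t\ge0$.
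\end{lemma}

\begin{proof}
By \eqref{E:velocity}, $F(\Phi_t(x))\ne0$. If this vector were in $C$, then
$F(\Phi_{t+1}(x))\in C^\circ$ by \eqref{E:velocity} and \eqref{E:strong}. The
difference quotient $\tau^{-1}\big(\Phi_{t+1+\tau}(x)-\Phi_{t+1}(x)\big)$ would
then lie in $C^\circ$ for small $\tau>0$, giving $x\in Q$.
\end{proof}

\section{Cone Invariance and Exponential Comparison}

We first note that, on a compact set, the cone is invariant with a uniform margin.

\begin{lemma}\label{L:margin}
For each compact $K\subset\RR^n$ there is a $\delta\in(0,1)$ such that every map
$A=D_z\Phi_1$ with $z\in K$ satisfies
\begin{equation}\label{E:margin}
A(u+h)\in C\qquad\text{whenever } u\in C\text{ and }\norm h\le\delta\norm u.
\end{equation}
\end{lemma}

\begin{proof}
The open set $\{(z,u):D_z\Phi_1u\in\Int C\}$ contains the compact set
$K\times\{u\in C:\norm u=1\}$, and hence a uniform neighborhood of it. This proves
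\eqref{E:margin} for $\norm u=1$, and the general case follows by scaling.
\end{proof}

The next lemma is the only estimate we need. Its idea is that the margin can
absorb both a small error and a small contraction at every step.

\begin{lemma}\label{L:compare}
Let $A_0,A_1,\dots$ be linear maps satisfying \eqref{E:margin} with the same
$\delta\in(0,1)$, and put $\eta=\delta^2/2$. Suppose that, for all $j\ge0$,
\begin{itemize}
\item[{\rm (i)}] $v_{j+1}=A_j(v_j+r_j)$, where $\norm{r_j}\le\eta\norm{v_j}$ and
$v_0\in\Int C$;
\item[{\rm (ii)}] $w_{j+1}=A_jw_j$ and $w_j\notin C$.
\end{itemize}
Then there is an $M>0$ such that $\norm{w_j}\le M(1-\eta)^j\norm{v_j}$ for all
$j\ge0$.
\end{lemma}

\begin{proof}
Since $\eta\le\delta$, \eqref{E:margin} shows inductively that every $v_j$ lies in
$C$. After multiplying all the $w_j$ by one small positive constant, we may assume
that $v_0+w_0\in C$. Set
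\[
a_j=(1-\eta)^jv_j\in C,\qquad u_j=a_j+w_j .
\]
We show by induction that $u_j\in C$ for all $j$. This holds for $j=0$, so suppose
that $u_j\in C$. Since $A_j(u_j-a_j)=w_{j+1}\notin C$, neither
$(u,h)=(-a_j,u_j)$ nor $(u,h)=(u_j,-a_j)$ can satisfy the hypothesis of
\eqref{E:margin}. Hence
\begin{equation}\label{E:comparable}
\delta\norm{a_j}<\norm{u_j}<\delta^{-1}\norm{a_j}.
\end{equation}
By (i) and (ii), $u_{j+1}=A_j(u_j+h_j)$ with $h_j=(1-\eta)^{j+1}r_j-\eta a_j$, and
\[
\norm{h_j}\le2\eta\norm{a_j}=\delta^2\norm{a_j}\le\delta\norm{u_j}.
\]
So $u_{j+1}\in C$ by \eqref{E:margin}, which completes the induction. Now
\eqref{E:comparable} holds for every $j$, and therefore
$\norm{w_j}\le\norm{u_j}+\norm{a_j}\le(1+\delta^{-1})(1-\eta)^j\norm{v_j}$.
\end{proof}

\section{Stability and Convergence outside $Q$}

In this section we fix a point $x$ with bounded orbit. We show first that its
ordered neighbors outside $Q$ stay close to it for all time, and then that one
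such neighbor forces convergence.

\begin{lemma}\label{L:stable}
Let $y_m\to x$ with $y_m-x\in C$ and $y_m\notin Q$. Then
$\sup_{t\ge0}\norm{\Phi_t(y_m)-\Phi_t(x)}\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Suppose not. By the intermediate value theorem, along a subsequence there are
$\eps>0$ and $t_m\ge0$ with $\norm{\Phi_{t_m}(y_m)-\Phi_{t_m}(x)}=\eps$. As $O(x)$
is bounded, we may also assume that $\Phi_{t_m}(x)\to p$ and
$\Phi_{t_m}(y_m)\to q$. Then $\norm{p-q}=\eps$, and $p-q\in C$ because the flow is
monotone and $C$ is closed. Hence $\Phi_1(p)-\Phi_1(q)\in C^\circ$ by
\eqref{E:strong}. Since $\Phi_1(p)\in\overline{O(x)}$, we can fix $s\ge0$ with
$\Phi_s(x)-\Phi_1(q)\in C^\circ$. Now
\[
\Phi_s(y_m)-\Phi_{t_m+1}(y_m)\longrightarrow\Phi_s(x)-\Phi_1(q)\in C^\circ ,
\]
so $y_m\in Q$ for large $m$, a contradiction.
\end{proof}

\begin{theorem}\label{T:converge}
Suppose that $x\notin Q$, and that there are points $y_m\to x$ with
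$y_m-x\in C^\circ$ and $y_m\notin Q$. Then there are an equilibrium $p$ and
constants $N,\eta>0$ such that $\norm{\Phi_t(x)-p}\le Ne^{-\eta t}$ for all
$t\ge0$.
\end{theorem}

\begin{proof}
We may assume that $x$ is not an equilibrium. Let $K=\overline{O(x)}$, take
$\delta$ from Lemma~\ref{L:margin}, and put $\eta=\delta^2/2$. We have
\[
\Phi_1(z+v)-\Phi_1(z)=D_z\Phi_1(v+r),\qquad
r=\int_0^1\big[(D_z\Phi_1)^{-1}D_{z+sv}\Phi_1-I\big]v\,ds .
\]
By continuity of the derivative and compactness of $K$, there is an $\eps>0$ such
that $\norm r\le\eta\norm v$ whenever $z\in K$ and $\norm v\le\eps$. By
Lemma~\ref{L:stable}, some $y=y_m$ satisfies $\norm{\Phi_t(y)-\Phi_t(x)}\le\eps$
for all $t\ge0$. For integers $j\ge0$, set
\[
A_j=D_{\Phi_j(x)}\Phi_1,\qquad v_j=\Phi_j(y)-\Phi_j(x),\qquad w_j=F(\Phi_j(x)).
\]
Hypothesis (i) of Lemma~\ref{L:compare} holds by the choice of $\eps$ and $y$.
Hypothesis (ii) holds by \eqref{E:velocity} and Lemma~\ref{L:velocity}. Therefore
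\[
\norm{F(\Phi_j(x))}\le M(1-\eta)^j\norm{v_j}\le M\eps\,e^{-\eta j}.
\]
The maps $D_z\Phi_s$ are uniformly bounded for $z\in K$ and $0\le s\le1$, so
\eqref{E:velocity} yields a constant $M'$ with
$\norm{\frac{d}{dt}\Phi_t(x)}\le M'e^{-\eta t}$ for all $t\ge0$. Integrating, we
find that $\Phi_t(x)$ has a limit $p$ and that
$\norm{\Phi_t(x)-p}\le M'\eta^{-1}e^{-\eta t}$. Finally,
$F(p)=\lim_j F(\Phi_j(x))=0$.
\end{proof}

\section{Generic Dynamics and the Poincar\'e-Bendixson Property}

We can now prove Theorem A, with an explicit open and dense set.

\begin{theorem}\label{T:generic}
Assume {\rm (H)}, and let $\mathcal D\subset\RR^n$ be an open set whose points
have bounded orbits. Then $\mathcal D\setminus\partial Q$ is open and dense in
$\mathcal D$. Each of its points belongs to $Q$ or has an orbit that converges
exponentially fast to an equilibrium.
\end{theorem}

\begin{proof}
Since $Q$ is open, $\partial Q$ is closed and nowhere dense. If
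$x\in\mathcal D\setminus\partial Q$ is not in $Q$, then $x\notin\overline Q$. Take
any $v\in C^\circ$. The points $y_m=x+v/m$ lie outside $Q$ for large $m$, so
Theorem~\ref{T:converge} applies.
\end{proof}

\begin{rem}
The almost-everywhere theorem of \cite{WYZ} also follows for $C^1$ flows, by the
slicing argument of that paper. Let $B$ be the Borel set of points whose orbits
are bounded but neither pseudo-ordered nor convergent, and fix $v\in C^\circ$. By
Theorem~\ref{T:converge}, $B$ meets each line parallel to $v$ in a set of isolated
points. Such a set is countable, so $B$ has Lebesgue measure zero by Fubini's
theorem.
\end{rem}

We turn to Theorem B. A $k$-cone is \emph{$k$-solid} if $\Int C\cup\{0\}$ contains
a subspace of dimension $k$, and \emph{complemented} if some subspace of
codimension $k$ meets $C$ only at $0$. As in \cite{FWW}, we quote the following
result, which we state for flows on $\RR^n$.

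\begin{prop}[{\cite[Theorem C]{FWW17}}]\label{P:PB}
Let a flow on $\RR^n$ be strongly monotone with respect to a $2$-solid,
complemented $2$-cone. If $O(x)$ is bounded and pseudo-ordered and $\omega(x)$
contains no equilibrium, then $\omega(x)$ is a periodic orbit.
\end{prop}

The two conditions on the cone are not part of (H), but they follow from it.

\begin{lemma}\label{L:complement}
If {\rm (H)} holds and some orbit $O(x)$ is bounded, then $C$ is $k$-solid and
complemented.
\end{lemma}

\begin{proof}
Write $T_j=D_x\Phi_j$, and let $V\subset C$ be a subspace of dimension $k$. Then
$T_1V\setminus\{0\}\subset C^\circ$, so $C$ is $k$-solid. The set
\[
H=\big\{w\in\RR^n:\ \norm{T_jw}/\norm{T_jv}\to0\text{ as }j\to\infty,
\text{ for every }v\in C^\circ\big\}
\]
is a linear subspace disjoint from $C^\circ$. Let $W$ be a linear complement of
$H$. By Lemmas~\ref{L:margin} and~\ref{L:compare} (with $r_j=0$), each $w\notin H$
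has $T_jw\in C$ for some $j$. By \eqref{E:strong}, the open sets
$T_j^{-1}C^\circ$ therefore cover the unit sphere of $W$, and they increase with
$j$. By compactness, $T_jW\subset C$ for some $j$, whence $\dim W\le k$. The
subspace $T_1^{-1}H$ thus has codimension at most $k$, and by \eqref{E:strong} it
meets $C$ only at $0$. In particular it meets $V$ only at $0$, so its codimension
is exactly $k$.
\end{proof}

\begin{theorem}\label{T:PB}
Under the hypotheses of Theorem~\ref{T:generic}, let $k=2$. If
$x\in\mathcal D\setminus\partial Q$ and $\omega(x)$ contains no equilibrium, then
$\omega(x)$ is a periodic orbit.
\end{theorem}

\begin{proof}
Theorem~\ref{T:generic} gives $x\in Q$. Apply Lemma~\ref{L:complement} and
Proposition~\ref{P:PB}.
\end{proof}

\section{An Application to Systems with a Quadratic Cone}

We close with the example of \cite[Section 6]{FWW}, which can now be treated for
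$C^1$ vector fields. Suppose that $\dot x=F(x)$, with $F\in C^1(\RR^n,\RR^n)$,
generates a flow. Let $P$ be a nonsingular symmetric matrix with exactly two
negative eigenvalues, so that $C=\{v:v^*Pv\le0\}$ is a $2$-cone. Following
S\'anchez \cite{San}, assume that for some continuous $\lambda:\RR^n\to\RR$,
\begin{equation}\label{E:quadratic}
P\,DF(x)+DF(x)^*P+\lambda(x)P\quad\text{is negative definite for every }x.
\end{equation}

\begin{cor}
If \eqref{E:quadratic} holds and all forward orbits are bounded, then for $x$ in
an open and dense subset of $\RR^n$, the set $\omega(x)$ contains an equilibrium
or is a periodic orbit.
\end{cor}

\begin{proof}
By Theorem B, it suffices to check (H), which we do as in \cite{San}. Put
$\xi(s,t)=s\Phi_t(x)+(1-s)\Phi_t(y)$, and let $v(t)$ be a nonzero solution of
$\dot v=\big(\int_0^1DF(\xi(s,t))\,ds\big)v$. This covers both
$v(t)=\Phi_t(x)-\Phi_t(y)$ for $x\ne y$ and $v(t)=D_x\Phi_t\,v(0)$ for $x=y$. With
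$\mu(t)=\int_0^1\lambda(\xi(s,t))\,ds$, condition \eqref{E:quadratic} gives
$\frac{d}{dt}(v^*Pv)<-\mu\,v^*Pv$. So $\exp\big(\int_0^t\mu\big)\,v^*Pv$ is
strictly decreasing, and $v(0)\in C$ implies $v(t)\in\Int C$ for $t>0$.
\end{proof}

\end{document}
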